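# The analog category of a discrete group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knudsen and Weinberger determined the analog category of a finite group up to a factor of three. We compute it exactly: $\operatorname{acat}(G)+1$ is the maximum of $|P|\cdot\min\{2,|N(P)/P|\}$ over the Sylow subgroups $P$ of $G$. This is a special case of a cohomological formula valid for every discrete group. For groups of finite virtual cohomological dimension, the formula involves only the finite $p$-subgroups, their normalizers, and virtual cohomological dimensions.

## 1. Introduction

Analog category [KW1] and distributional category [DJ] are probabilistic versions of Lusternik–Schnirelmann category. For a discrete group $\Gamma$, put
$$w(\Gamma)=\operatorname{acat}(B\Gamma)+1\in\{1,2,\dots,\infty\}.$$
By [KW2, Prop. 2.1], $w(\Gamma)$ is the least $m$ for which there is a $\Gamma$-map from $E\Gamma$ to the $(m-1)$-skeleton of the simplex with vertex set $\Gamma$. The reader may take this as the definition.

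Throughout, a *$p$-subgroup* is a finite $p$-subgroup, possibly trivial. For such a subgroup $Q$, write $C(Q)$ and $N(Q)$ for its centralizer and normalizer, and set
$$W(Q)=N(Q)/Q,\qquad \varepsilon(Q)=\min\{2,|W(Q)|\}.$$

### Previous results

Knudsen and Weinberger [KW1] proved that $w(\Gamma)=1+\operatorname{cd}\Gamma$ for torsion-free $\Gamma$, and that $w(G)\le |G|$ for finite $G$. Dranishnikov [Dr] computed the distributional category of groups of prime order.

The best previous results for finite groups are in [KW2]. They give $w(G)\ge\varepsilon(Q)|Q|$ for every $p$-subgroup $Q$. If $G$ is not of prime power order and $P$ is a Sylow subgroup of largest order, the main theorem there is
$$\varepsilon(P)|P|\le w(G)\le 3|P|.$$
That paper leaves open whether $w(G)=|G|$ for the *3-special* groups, those of order $3p^s$ with $p\neq3$ and $p^s>3$.

For infinite groups with torsion, to my knowledge the only general results were inequalities. One has $w(\Gamma)\le[\Gamma:H]\,w(H)$ by [KW1, §6]. Jauhari and Knudsen [JK] bound $\operatorname{acat}(B\Gamma)$ below by the least $n$ such that the $n$-skeleton of the classifying space for proper actions has a homotopy fixed point.

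### New results

**Theorem A.** *For every nontrivial finite group $G$,*
$$w(G)=\max_P\ \varepsilon(P)\,|P|,$$
*where $P$ ranges over the nontrivial Sylow subgroups of $G$.*

The upper bound is the new part. It has the following consequences.

* The constant $3$ of [KW2] is replaced by the optimal constant $2$.
* The equality $w(G)=|G|$ holds exactly when $G$ has a Sylow subgroup of index at most $2$. In particular, it fails for every 3-special group.
* The largest Sylow subgroup need not give the maximum. For example, $w(S_5)=10$, whereas the Sylow $2$-subgroup contributes $8$.
* By [KW2, Thm. 1.3], the same formula computes the distributional category of $G$.

For a group of finite virtual cohomological dimension, let $\operatorname{vcd}_p$ be the cohomological dimension over $\mathbb F_p$ of a torsion-free subgroup of finite index.

**Theorem B.** *If $\operatorname{vcd}\Gamma<\infty$, then $w(\Gamma)$ is the maximum of $1+\operatorname{vcd}\Gamma$ and the numbers*
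$$|Q|\cdot\max\{\varepsilon(Q),\ 1+\operatorname{vcd}_pC(Q)\},$$
*where $p$ ranges over the primes and $Q$ over the nontrivial $p$-subgroups.*

For example, $w(PSL_2(\mathbb Z))=3$ and $w(SL_2(\mathbb Z))=6$. If $d\geq1$ and $q$ is the largest order of a Sylow subgroup of a finite group $G$, then $w(\mathbb Z^d\times G)=(d+1)q$.

The general formula uses two dimensions, each of which may be infinite.

First, let $c(\Gamma)$ be the least $n\ge0$ such that a single positive integer annihilates $H^i(\Gamma;M)$ for all $i>n$ and all $\mathbb Z\Gamma$-modules $M$.

Second, for a group $W$, let $E_pW$ be the classifying space for the family of $p$-subgroups. For a $W$-complex $Z$, let $\operatorname{Sing}_WZ$ be the subcomplex of points with nontrivial stabilizer. Using Borel equivariant cohomology, put
$$\Lambda^i_p(W;M)=H^i_W(E_pW,\operatorname{Sing}_WE_pW;M).$$
For finite $W$ these are the $\Lambda$-groups of Jackowski, McClure and Oliver [JMO]. Let $\lambda_p(W)$ be the least $d\ge 0$ such that $\Lambda_p^i(W;M)=0$ for all $i>d$ and all $\mathbb F_pW$-modules $M$. If $W$ has no $p$-torsion, then $\lambda_p(W)=\operatorname{cd}_{\mathbb F_p}W$.

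**Theorem C.** *For every discrete group $\Gamma$, $w(\Gamma)$ is the supremum of $1+c(\Gamma)$ and the numbers*
$$\mu_p(Q)=|Q|\cdot\max\{\varepsilon(Q),\ 1+\lambda_p(W(Q))\},$$
*where $p$ ranges over all primes and $Q$ over all $p$-subgroups, including the trivial one.*

The upper bound in [KW2] comes from mapping a finite-dimensional contractible $G$-complex to a skeleton of the simplex. That method cannot give Theorem A (Remark 6.1). Instead, we construct homotopy fixed points after completing at each prime, and then assemble them. This follows the strategy used in [JMO] to construct maps between classifying spaces. The use of the Sullivan conjecture for lower bounds comes from [KW2].

## 2. Preliminaries

We pass freely between simplicial sets and their realizations. If $W$ acts on a pair $(B,A)$, freely outside $A$, then $H_W^*(B,A;M)$ is the cohomology of $\operatorname{Hom}_W(C_*(B,A),M)$. These groups contain the obstructions to extending and lifting $W$-maps relative to $A$. For transfer, Shapiro's lemma and the standard spectral sequences, see [Br].

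### 2.1. Skeleta of simplices

For a nonempty set $S$, let $X_m(S)$ be the nerve of the poset of nonempty subsets with at most $m$ elements. It is empty for $m=0$. For $m\ge1$ it is the barycentric subdivision of the $(m-1)$-skeleton of the simplex on $S$, so it is $(m-2)$-connected and has dimension at most $m-1$. Thus $w(\Gamma)\le m$ if and only if there is a $\Gamma$-map $E\Gamma\to X_m(\Gamma)$.

Stabilizers in $X_m(\Gamma)$ have order at most $m$. A subset invariant under a finite subgroup $Q$ is a union of cosets, so, as in [KW2],
$$X_m(\Gamma)^Q=X_{\lfloor m/|Q|\rfloor}(Q\backslash\Gamma).\tag{1}$$
The group $W(Q)$ acts freely on $Q\backslash \Gamma$.

For $H\le\Gamma$ we have
$$w(H)\le w(\Gamma)\le[\Gamma:H]\,w(H).\tag{2}$$
The first inequality holds because any $H$-map $\Gamma\to H$ induces an $H$-map $X_m(\Gamma)\to X_m(H)$. The second was recalled above.

### 2.2. The spaces $E_p\Gamma$

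The complex $E=E_p\Gamma$ is characterized up to $\Gamma$-homotopy equivalence by two properties: its stabilizers are $p$-subgroups, and $E^Q$ is contractible for every $p$-subgroup $Q$. One model is the infinite join of copies of $\coprod_Q\Gamma/Q$, which is an ordered simplicial complex. Restricting the action to a subgroup $H$ gives a model for $E_pH$.

Let $E^{>Q}$ consist of the simplices whose stabilizer strictly contains $Q$. The $W(Q)$-complex $E^Q$ is a model for $E_pW(Q)$. Its singular set is $E^{>Q}$, because a proper subgroup of a finite $p$-group is properly contained in its normalizer. Hence
$$H^*_{W(Q)}(E^Q,E^{>Q};M)=\Lambda_p^*(W(Q);M).\tag{3}$$

Let $E(j)$ consist of the simplices whose stabilizer has order at least $p^j$. Then $E(j)$ is obtained from $E(j+1)$ by attaching
$$\Gamma\times_{N(Q)}E^Q\quad\text{along}\quad\Gamma\times_{N(Q)}E^{>Q},\tag{4}$$
for one $Q$ in each conjugacy class of subgroups of order $p^j$.

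### 2.3. Completion

An abelian group $M$ is *Ext-$p$-complete* if $\operatorname{Hom}(\mathbb Z[1/p],M)=0=\operatorname{Ext}(\mathbb Z[1/p],M)$. This class is closed under products, kernels and cokernels. Its only $p$-divisible member is $0$.

Let $K_p^\wedge$ denote the Bousfield–Kan $\mathbb F_p$-completion of a simplicial set $K$. We use the following facts.

**(C1)** [BK, Ch. I] The space $K_p^\wedge$ is the limit of a functorial tower of Kan fibrations
$$\cdots\to R_1K\to R_0K\to R_{-1}K=*.$$
Here $R_0K\subset\mathbb F_p[K]$ consists of the combinations $\sum t_ix_i$ with $\sum t_i=1$. Completion preserves inclusions, and $K_p^\wedge=K$ if $K$ is discrete or empty.

**(C2)** [BK, I.6 and II.2] If $K$ is $r$-connected with $r\ge0$, then the fibres of $R_sK\to R_{s-1}K$ are $r$-connected and are equivalent to simplicial $\mathbb F_p$-vector spaces.

**(C3)** [BK, Ch. VI], [DDK] If $K$ is $r$-connected with $r\ge1$, then so is $K_p^\wedge$, and the homotopy groups of $K_p^\wedge$ are Ext-$p$-complete. By the arithmetic square, the relative homotopy groups of $K\to\prod_pK_p^\wedge$ are $\mathbb Q$-vector spaces.

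**(C4)** (Generalized Sullivan conjecture [C]; see also [DMN].) If a finite $p$-group $Q$ acts on a finite-dimensional complex $K$, then $(K^Q)_p^\wedge\to(K_p^\wedge)^{hQ}$ is a weak equivalence.

## 3. Two vanishing lemmas

The first lemma is known in the theory of higher limits (see [G]). We include a proof using the methods of Brown and Quillen.

**Lemma 3.1.** *If $W$ is finite and its Sylow $p$-subgroups have order $p^k$, then $\lambda_p(W)\le k$.*

*Proof.* For $k=0$ this is Maschke's theorem, so assume $k\ge1$. Let $T$ be the nerve of the poset of nontrivial $p$-subgroups of $W$. It has dimension $k-1$.

Let $B$ be the join model of $E_pW$. Sending a simplex to its stabilizer gives an equivariant order-reversing map from the face poset of $\operatorname{Sing}_WB$ to the poset of nontrivial $p$-subgroups. The preimage of $\{U:U\ge Q\}$ is the face poset of the contractible complex $B^Q$. By Quillen's fibre lemma [Q], the map is a homotopy equivalence. Therefore
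$$\Lambda_p^i(W;M)\cong H^i_W(\operatorname{Cone}T,T;M).$$
For an $\mathbb F_pW$-module $M$, transfer shows that this group injects into $H^i_P(\operatorname{Cone}T,T;M)$, where $P$ is a Sylow $p$-subgroup.

For $1\ne Q\le P$, the complex $T^Q$ is contractible, via $U\le UQ\ge Q$. These finitely many complexes are closed under intersection, so their union $T_0=\operatorname{Sing}_PT$ is contractible. Hence
$$H^i_P(\operatorname{Cone}T,T;M)\cong H^{i-1}_P(T,T_0;M).$$
Since $P$ acts freely outside $T_0$, this vanishes for $i-1>k-1$. ∎

**Lemma 3.2.** *Let $W$ be any group and $M$ a $W$-module that is Ext-$p$-complete as an abelian group. Then $\Lambda^i_p(W;M)=0$ for $i>\lambda_p(W)$.*

*Proof.* Write $\Lambda^i(-)=\Lambda^i_p(W;-)$. The cochain groups computing $\Lambda^*(M)$ are products of copies of $M$, so $\Lambda^i(M)$ is Ext-$p$-complete. Multiplication by $p$ factors as
$$\Lambda^i(M)\to\Lambda^i(pM)\to\Lambda^i(M).$$
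The cokernels of these two maps embed in $\Lambda^{i+1}(M[p])$ and $\Lambda^i(M/pM)$, where $M[p]$ is the kernel of $p$ on $M$. Both groups vanish for $i>\lambda_p(W)$. So $\Lambda^i(M)$ is $p$-divisible, hence zero. ∎

## 4. The problem at one prime

Fix a group $\Gamma$, a prime $p$ and an integer $m\ge1$. Put $X=X_m(\Gamma)$ and $E=E_p\Gamma$. Call a simplicial $\Gamma$-map $f:E\to X_p^\wedge$ *carried* if
$$f(E^Q)\subseteq(X^Q)_p^\wedge\quad\text{for every $p$-subgroup }Q.$$
Equivalently, $f$ sends each simplex $\sigma$ into $(X^{\Gamma_\sigma})^\wedge_p$. We use the same term for maps defined on $\Gamma$-subcomplexes of $E$.

**Theorem 4.1.** *The following are equivalent.*

1. *There is a $\Gamma$-map $E\Gamma\to X_p^\wedge$.*
2. *There is a carried map $E\to X_p^\wedge$.*
3. *$m\ge\mu_p(Q)$ for every $p$-subgroup $Q$.*

*Proof.* **2 ⇒ 1.** Compose with a $\Gamma$-map $E\Gamma\to E$.

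**1 ⇒ 2.** Let $Z=\operatorname{Map}(E\Gamma,X_p^\wedge)$ with the conjugation action, and let $\kappa:X_p^\wedge\to Z$ be the inclusion of the constant maps. By hypothesis there is a vertex $z\in Z^\Gamma$. By (C4), for every $p$-subgroup $Q$, the map
$$\kappa:(X^Q)_p^\wedge\to Z^Q\simeq(X_p^\wedge)^{hQ}\tag{5}$$
is a weak equivalence of Kan complexes.

We construct a carried map $f$ together with a $\Gamma$-homotopy from $\kappa f$ to the constant map at $z$, by induction over the skeleta of $E$. Let $\sigma$ represent an orbit of nondegenerate simplices, and let $Q$ be its stabilizer. On $\partial\sigma$, the map $f$ takes values in $(X^Q)^\wedge_p$ and the homotopy takes values in $Z^Q$. Since (5) is a weak equivalence, both extend over $\sigma$ with values in these subspaces. Extend over the orbit of $\sigma$ by equivariance.

**2 ⇒ 3.** Fix $Q$ and put
$$W=W(Q),\qquad B=E^Q,\qquad u=\lfloor m/|Q|\rfloor,\qquad K=X^Q=X_u(Q\backslash\Gamma).$$
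A carried map $f$ restricts to a $W$-map $B\to K_p^\wedge$. So $K\neq\varnothing$, and $u\ge1$. If $u=1$, then $K_p^\wedge$ is the discrete free $W$-set $Q\backslash\Gamma$. Since $B$ is connected, this forces $W=1$. Thus $u\ge\varepsilon(Q)$, and it remains to prove $\lambda_p(W)\le u-1$.

For a simplex $b$ of $B$, write the image of $f(b)$ in $R_0K$ as $\sum t_ix_i$, with distinct $x_i$ and nonzero $t_i$. The formula
$$s(b)=\sum t_i\,(x_i,b)$$
defines a $W$-map of simplicial vector spaces $s:\mathbb F_p[B]\to\mathbb F_p[K\times B]$. It is a section of the projection, because $\sum t_i=1$. Since $f$ is carried, each $x_i$ is fixed by the stabilizer of $b$. So both $s$ and the projection preserve the subspaces spanned by the singular sets. Consequently, for every $\mathbb F_pW$-module $M$, the group $\Lambda^i_p(W;M)$ is a retract of
$$H^i_W\big(K\times B,\operatorname{Sing}_W(K\times B);M\big).\tag{6}$$

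Filter $K\times B$ by the subcomplexes $F_a=(K^{(a)}\times B)\cup\operatorname{Sing}_W(K\times B)$, where $K^{(a)}$ is the $a$-skeleton. A product cell $\sigma\times\tau$ is singular exactly when $\tau$ lies in $\operatorname{Sing}_{W_\sigma}B$. Since $B$ is a model for $E_pW_\sigma$, Shapiro's lemma gives
$$H^i_W(F_a,F_{a-1};M)\cong\prod_{\sigma}\Lambda_p^{i-a}(W_\sigma;M).$$
Here $\sigma$ runs over orbit representatives of the nondegenerate $a$-simplices of $K$.

Put $t=|W_\sigma|$. The simplex $\sigma$ is a strict chain of $a+1$ nonempty free $W_\sigma$-sets, each of size at most $u$. Hence $(a+1)t\le u$. By Lemma 3.1,
$$a+\lambda_p(W_\sigma)\le a+\log_pt\le a+t-1\le(a+1)t-1\le u-1.$$
The filtration is finite, so (6) vanishes for $i\ge u$, as required.

**3 ⇒ 2.** Every $p$-subgroup has order at most $m$, so $E(j)=\varnothing$ for large $j$. We construct a carried map on $E(j)$ by downward induction on $j$.

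Suppose it is defined on $E(j+1)$. Let $|Q|=p^j$, and use the notation $W,B,u,K$ above. The map already constructed restricts to a $W$-map
$$\alpha:E^{>Q}\to K_p^\wedge.$$
By (4), it suffices to extend $\alpha$ to a $W$-map $B\to K^\wedge_p$. Our hypothesis says that $u\geq\varepsilon(Q)$ and $u>\lambda_p(W)$.

If $W=1$, then $E^{>Q}$ is empty and $K$ is not, so we take a constant map.

If $W\ne1$, then $u\ge2$ and $K$ is $(u-2)$-connected. Let $\alpha_s:E^{>Q}\to R_sK$ be the components of $\alpha$. We construct compatible $W$-maps $\beta_s:B\to R_sK$ extending the $\alpha_s$, starting with the unique map $\beta_{-1}$.

Suppose $\beta_{s-1}$ is given. By (C2), the fibre $F$ of $R_sK\to R_{s-1}K$ is a $(u-2)$-connected simple space whose homotopy groups are $\mathbb F_p$-vector spaces. Since $B$ is contractible, the equivariant local system that $\pi_iF$ defines on $B$ is an $\mathbb F_pW$-module. By (3), the obstructions to lifting $\beta_{s-1}$ relative to $\alpha_s$ lie in
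$$H_W^{i+1}(B,E^{>Q};\pi_iF)=\Lambda_p^{i+1}(W;\pi_iF),\qquad i\ge u-1.$$
These groups vanish because $u>\lambda_p(W)$. So $\beta_s$ exists, and $\lim_s\beta_s$ is the required extension. ∎

## 5. Proof of Theorem C

### The lower bound

Suppose there is a $\Gamma$-map $E\Gamma\to X=X_m(\Gamma)$. Composing with $X\to X_p^\wedge$ and applying Theorem 4.1 gives $m\ge\mu_p(Q)$ for all $p$ and $Q$.

The map also makes $H^i(\Gamma;M)$ a retract of $H^i_\Gamma(X;M)$. Consider the isotropy spectral sequence
$$E_1^{a,b}=\prod_\sigma H^b(\Gamma_\sigma;M)\ \Longrightarrow\ H_\Gamma^{a+b}(X;M),$$
where $\sigma$ runs over orbits of $a$-simplices and $0\le a\le m-1$. In total degree at least $m$, every term has $b>0$. Since $|\Gamma_\sigma|\le m$, these terms are killed by $m!$. Thus $(m!)^m$ kills $H^i(\Gamma;M)$ for all $i\ge m$, and $c(\Gamma)\le m-1$.

### The upper bound

Now let $m$ be the supremum in Theorem C, which we may assume finite. We must construct a $\Gamma$-map $E\Gamma\to X=X_m(\Gamma)$.

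**The case $m=1$.** Taking $Q=1$ shows that $\Gamma$ is trivial.

**The case $m=2$.** All $p$-subgroups have order at most $2$, so all finite subgroups do. Subgroups of order $2$ are self-normalizing. Also $c(\Gamma)\le1$, so $\operatorname{cd}_{\mathbb Q}\Gamma\le1$. By Dunwoody's theorem [Du], a group with $\operatorname{cd}_{\mathbb Q}\le 1$ acts without inversions on a tree $T$ with finite stabilizers.

The singular set of $T$ is the disjoint union of the subtrees $T^Q$ with $|Q|=2$. For one $Q$ in each conjugacy class, send $gT^Q$ to the vertex $gQ$ of $X_2(\Gamma)$. This is well defined because $N(Q)=Q$, and it is equivariant. Since $X_2(\Gamma)$ is connected, the map extends over the free vertices and edges of $T$. Compose with a $\Gamma$-map $E\Gamma\to T$, which exists because $T$ is contractible.

**The case $m\ge3$.** Put $n=m-1$, so that $X$ is $(n-1)$-connected and $n\ge2$. Let $Y=\prod_pX_p^\wedge$, the product over all primes, and regard $X\to Y$ as an inclusion by using the mapping cylinder. Both spaces are simply connected, so their homotopy groups are $\Gamma$-modules. Write
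$$\Pi_p=\pi_n(X_p^\wedge),\qquad \Pi=\pi_nY=\prod_p\Pi_p,\qquad V=\pi_n(Y,X).$$
By (C3), $V$ is a $\mathbb Q$-vector space. The natural map $\rho:\Pi\to V$ is onto, since $\pi_{n-1}X=0$.

Theorem 4.1 provides $\Gamma$-maps $f_p:E_p\Gamma\to X_p^\wedge$ for all $p$. Choose cellular $\Gamma$-maps $\iota_p:E\Gamma\to E_p\Gamma$, and put
$$g=(f_p\iota_p)_p:E\Gamma\to Y.$$

*Step 1: there is only one obstruction.* The obstructions to deforming a $\Gamma$-map $E\Gamma\to Y$ equivariantly into $X$ lie in the groups $H^i(\Gamma;\pi_i(Y,X))$. For $i<n$ the coefficients vanish. For $i>n$ these groups are $\mathbb Q$-vector spaces by (C3), and they have finite exponent because $c(\Gamma)\le n$. So they vanish too. The only obstruction is therefore the primary one,
$$o(g)\in H^n(\Gamma;V).$$

If $\Gamma$ is finite, this group is zero and the proof is complete. In general we modify $g$.

Suppose $g'$ agrees with $g$ on the $(n-1)$-skeleton, with difference class $d(g,g')\in H^n(\Gamma;\Pi)$. Changing a map on an $n$-cell by an element of $\pi_nY$ changes the class of that cell in $\pi_n(Y,X)$ by the image of the element. Hence
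$$o(g')=o(g)+\rho_*d(g,g').\tag{7}$$

*Step 2: the available modifications.* Let $D_p$ be the image of $\Lambda_p^n(\Gamma;\Pi_p)\to H^n(\Gamma;\Pi_p)$, and let
$$D=\prod_pD_p\subseteq H^n(\Gamma;\Pi).$$
We claim that every element of $D$ has the form $d(g,g')$.

Take a cocycle representing a class in $\Lambda^n_p(\Gamma;\Pi_p)$. Use it to alter $f_p$ on the free $n$-cells of $E_p\Gamma$, leaving $f_p$ unchanged on the singular set and on the $(n-1)$-skeleton. By the cocycle condition, the altered map extends over the $(n+1)$-skeleton. The remaining obstructions lie in $\Lambda_p^{i+1}(\Gamma;\pi_i(X_p^\wedge))$ for $i>n$. They vanish by (C3) and Lemma 3.2, since $\lambda_p(\Gamma)\le n$. This gives maps $f_p':E_p\Gamma\to X_p^\wedge$, and $g'=(f'_p\iota_p)_p$ has the prescribed difference class.

*Step 3: $H^n(\Gamma;\Pi)/D$ has finite exponent.* Fix $p$ and let $E=E_p\Gamma$. The quotient $H^n(\Gamma;\Pi_p)/D_p$ embeds in $H^n_\Gamma(E(1);\Pi_p)$. We have $E(j)=\varnothing$ when $p^j>m$. So only finitely many pairs $(p,j)$ with $j\geq 1$ matter, and it suffices to bound the exponent of each group
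$$H^n_\Gamma(E(j),E(j+1);\Pi_p)=\prod_Q H^n_{N(Q)}(E^Q,E^{>Q};\Pi_p).$$
The product is over conjugacy classes of subgroups of order $p^j$, as in (4).

By (3), each factor is computed by a Hochschild–Serre spectral sequence with
$$E_2^{a,b}=\Lambda_p^a\big(W(Q);H^b(Q;\Pi_p)\big).$$
The terms with $b>0$ are killed by $p^j$. The term $E_2^{n,0}$ vanishes by Lemma 3.2, because $\Pi_p^Q$ is Ext-$p$-complete and
$$\lambda_p(W(Q))\le m/|Q|-1<n.$$
Thus $p^{jn}$ kills every factor, and hence the product.

*Step 4: conclusion.* The cokernel of $\rho_*:H^n(\Gamma;\Pi)\to H^n(\Gamma;V)$ is divisible. It embeds in $H^{n+1}(\Gamma;\ker\rho)$, which has finite exponent. So $\rho_*$ is onto.

By Step 3, $D\supseteq e\,H^n(\Gamma;\Pi)$ for some integer $e>0$. Therefore
$$\rho_*D\supseteq e\,H^n(\Gamma;V)=H^n(\Gamma;V).$$
By Step 2 and (7), there is a map $g'$ with $o(g')=0$. By Step 1, it deforms to a $\Gamma$-map $E\Gamma\to X$. ∎

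## 6. Proofs of Theorems A and B

**Proof of Theorem A.** For finite $G$ we have $c(G)=0$. Let $Q$ be a subgroup of index $p^k$ in a Sylow $p$-subgroup $P$. The Sylow $p$-subgroups of $W(Q)$ have order at most $p^k$, so $\lambda_p(W(Q))\le k$ by Lemma 3.1.

For $k=0$ this gives $\mu_p(P)=\varepsilon(P)|P|$. For $k\ge1$ it gives
$$\mu_p(Q)\le(1+k)|Q|\le p^k|Q|=|P|.$$
A prime not dividing $|G|$ contributes only the number $2$, which does not affect the maximum. Now apply Theorem C. ∎

**Proof of Theorem B.** We may assume $\Gamma\ne1$. Let $b$ be the maximum in the statement, so $b\ge2$.

Choose a torsion-free normal subgroup $\Gamma_0$ of finite index. For a $p$-subgroup $Q$, put $L(Q)=\Gamma_0\cap N(Q)$. Since $[L(Q),Q]\subseteq\Gamma_0\cap Q=1$, the group $L(Q)$ has finite index in $C(Q)$. It also embeds in $W(Q)$ with finite index. Put
$$v(Q)=\operatorname{cd}_{\mathbb F_p}L(Q)=\operatorname{vcd}_pC(Q).$$

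*Lower bound.* By (2) and the torsion-free case [KW1], we have $w(\Gamma)\ge w(\Gamma_0)=1+\operatorname{vcd}\Gamma$. Theorem C gives $w(\Gamma)\ge\varepsilon(Q)|Q|$. Applied to the subgroup $Q\times L(Q)$, it also gives
$$w(\Gamma)\ge w(Q\times L(Q))\ge|Q|(1+v(Q)).$$
So $w(\Gamma)\ge b$.

*Upper bound.* Transfer gives $c(\Gamma)\le\operatorname{vcd}\Gamma$. By (2), $w(\Gamma)$ is finite, so by Theorem C the numbers $\mu_p(Q)$ are bounded.

Fix $p$. Among the $p$-subgroups maximizing $\mu_p$, choose $Q$ of largest order, and put $\ell=\lambda_p(W(Q))$. It suffices to show that $\ell\le v(Q)$, since this implies $\mu_p(Q)\le b$. (If $Q=1$, use $v(1)\le\operatorname{vcd}\Gamma$ and $b\ge2$.)

Suppose instead that $\ell>v(Q)$. Then $\ell\ge1$, and there is an $\mathbb F_pW(Q)$-module $M$ with $\Lambda^\ell_p(W(Q);M)\ne0$. Put $L=L(Q)$ and $E=E_p\Gamma$. Since $L$ has finite index in $W(Q)$, there is a surjection $\operatorname{Coind}_L^{W(Q)}M\to M$. The top-degree functor $\Lambda_p^\ell(W(Q);-)$ is right exact on $\mathbb F_pW(Q)$-modules. So Shapiro's lemma gives
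$$H^\ell_L(E^Q,E^{>Q};M)\ne0.$$
But $H_L^\ell(E^Q;M)=H^\ell(L;M)=0$, and therefore $H_L^{\ell-1}(E^{>Q};M)\ne0$.

Filter $E^{>Q}$ by its intersections with the $E(j)$. This filtration is finite, and its relative chain complexes are direct sums of the complexes $C_*(E^{Q'},E^{>Q'})$ for $p$-subgroups $Q'>Q$. Hence, for some such $Q'$,
$$H^{\ell-1}_{L\cap N(Q')}(E^{Q'},E^{>Q'};M)\ne0.$$
The torsion-free group $L\cap N(Q')$ embeds in $W(Q')$. By Shapiro's lemma and (3), $\lambda_p(W(Q'))\ge\ell-1$. Thus
$$\mu_p(Q')\ge\ell\,|Q'|\ge2\ell\,|Q|\ge(1+\ell)|Q|=\mu_p(Q),$$
contradicting the choice of $Q$. ∎

**Remark 6.1.** Let $P$ be a Sylow $p$-subgroup of a finite group $G$ with $|W(P)|\ge3$. Then for $m<3|P|$, no finite-dimensional contractible $G$-CW complex $Z$ maps equivariantly to $X_m(G)$.

Indeed, by (1), such a map would send $Z^P$ into the graph $X_2(P\backslash G)$. By Smith theory, $Z^P$ is $\mathbb F_p$-acyclic. The image of $\pi_1(Z^P)$ is then a free group with trivial mod $p$ abelianization, so it is trivial. The map therefore lifts to the universal covering tree, and the $W(P)$-action lifts compatibly. A finite group acting on a tree fixes a point, so $W(P)$ fixes a point of $X_2(P\backslash G)$. This forces $|W(P)|\le2$, a contradiction.

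Thus, for groups such as $A_4$ and $C_{15}$, the constant $3$ of [KW2] is the best obtainable from finite-dimensional contractible complexes, although the true constant is $2$.

## References

[BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.

[Br] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Math. 87, Springer, 1982.

[C] G. Carlsson, Equivariant stable homotopy and Sullivan's conjecture, *Invent. Math.* 103 (1991), 497–525.

[DDK] E. Dror, W. G. Dwyer and D. M. Kan, An arithmetic square for virtually nilpotent spaces, *Illinois J. Math.* 21 (1977), 242–254.

[DJ] A. Dranishnikov and E. Jauhari, Distributional topological complexity and LS-category, in *Topology and AI*, EMS Press, 2024.

[DMN] W. Dwyer, H. Miller and J. Neisendorfer, Fibrewise completion and unstable Adams spectral sequences, *Israel J. Math.* 66 (1989), 160–178.

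[Dr] A. Dranishnikov, Distributional topological complexity of groups, arXiv:2404.03041.

[Du] M. J. Dunwoody, Accessibility and groups of cohomological dimension one, *Proc. London Math. Soc.* 38 (1979), 193–215.

[G] J. Grodal, Higher limits via subgroup complexes, *Ann. of Math.* 155 (2002), 405–457.

[JK] E. Jauhari and B. Knudsen, Motion planning invariants and families of subgroups, arXiv:2609.30579.

[JMO] S. Jackowski, J. McClure and B. Oliver, Homotopy classification of self-maps of $BG$ via $G$-actions, I and II, *Ann. of Math.* 135 (1992), 183–270.

[KW1] B. Knudsen and S. Weinberger, Analog category and complexity, arXiv:2401.15667.

[KW2] B. Knudsen and S. Weinberger, On the analog category of finite groups, *Algebr. Geom. Topol.* 26 (2026), 1585–1596; arXiv:2411.14958.

[Q] D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, *Adv. Math.* 28 (1978), 101–128.
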